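\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand\C{\mathfrak{C}}
\newcommand\Vw{\mathbf{V}_{\mathrm{w}}}
\newcommand\R{\mathbb{R}}
\newcommand\creal{\overline{\mathbb{R}}_+}
\newcommand\upc{\mathord{\uparrow}}
\newcommand\dc{\mathord{\downarrow}}

\title{Barycenters in topological cones, by separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, direct proof of a theorem of Goubault-Larrecq and
  Jia: on a locally convex, locally convex-compact, sober topological
  cone, continuous valuations have unique barycenters, these depend
  continuously on the valuation, and they define the only
  $\Vw$-algebra compatible with the cone operations.  We obtain the
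  barycenter as the generic point of an explicit closed convex set.
  The proof uses no powercone, no continuous dcpo, and no earlier
  existence theorem for barycenters.
\end{abstract}

\section{Introduction}

In a locally convex Hausdorff vector space, the barycenter of a Radon
probability measure on a compact convex set is found in a few lines:
compactness reduces the problem to finitely many linear functionals,
and a separating hyperplane in $\R^n$ does the rest
\cite[Proposition~1.1]{Phelps}.  Goubault-Larrecq and Jia
\cite[Theorem~3.4]{GLJ24} proved a counterpart for the topological
cones of Heckmann \cite{Heckmann} and Keimel \cite{Keimel08}.  There,
one cannot subtract, limits are not unique, and linear functionals are
only lower semicontinuous and may be infinite.  We show that their
theorem, too, follows directly from compactness and separation.

\paragraph{Applications.}
The theorem supplies Eilenberg-Moore algebras for the monad $\Vw$ of
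continuous valuations, which models probabilistic choice; the study of
these algebras began in \cite{CEK}.  Our method also shows that, on
any locally convex topological cone, the existence of barycenters is
enough to produce such an algebra (Proposition~\ref{prop:auto}).  This
was known for the smaller class of locally linear cones \cite{GLJ19}.

\paragraph{Related work.}
The proof in \cite{GLJ24} embeds the given cone into its upper
powercone, finds a barycenter there, and shows that this barycenter is
the upward closure of a point.  It draws on two substantial theories.
One is Keimel's theory of powercones, which shows that the upper
powercone is a continuous d-cone whose Scott and upper Vietoris
topologies agree \cite[Theorem~12.6]{Keimel08}.  The other provides
barycenters in continuous d-cones: it consists of the description of
the algebras of point-continuous valuations
\cite[Theorem~5.11]{GLJ19}, and of the fact that continuous valuations
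on continuous dcpos are point-continuous \cite[Theorem~6.9]{Heckmann}.
Goubault-Larrecq has since extended the theorem to barycentric
algebras \cite{GL25}, again by way of a space of convex compact
saturated sets.

We need neither theory.  For existence, uniqueness and continuity of
barycenters, the one result on cones that we import is Keimel's form
of the Hahn-Banach separation theorem.  For the uniqueness of the
algebra structure we also use the Schr\"oder-Simpson theorem.  The
earlier proof depends on both of these as well, through
\cite[Corollary~9.3]{Keimel08} and \cite[Proposition~4.10]{GLJ19}.

Our strategy is to study the closed convex set $A_\nu$ of points $x$
such that $\Lambda(x) \leq \int \Lambda\,d\nu$ for all lower
semicontinuous linear maps $\Lambda$.  The classical argument, suitably
adapted, shows that the supremum of $\Lambda$ on $A_\nu$ is exactly
$\int \Lambda\,d\nu$.  This supremum is therefore additive in
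$\Lambda$, which forces $A_\nu$ to be irreducible, and sobriety
produces the barycenter.

Several ideas here have precedents.  The two-step plan resembles that
of the proofs of the Schr\"oder-Simpson theorem in
\cite{GL15,Keimel15}, where a functional is written as a supremum of
evaluations, and these are then shown to form a directed family.  The
reduction to $\R^n$ in Lemma~\ref{lem:compact} is the classical one;
see \cite[Section~2]{Keimel15} for a related use of it in cones.
Lemma~\ref{lem:irred} is a mirror image of \cite[Lemma~3.3]{GLJ24},
which deals with minima over compact sets instead of suprema over
closed sets.  Its proof is different, and uses a familiar device of
convex analysis: separating a diagonal from a product.

\section{Cones, valuations, separation}

We give $\R_+ = [0,\infty[$ and $\creal = [0,\infty]$ their Scott
topologies, whose non-trivial open sets are the sets
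$\{t \mid t > r\}$, and we agree that $0 \cdot \infty = 0$.
Continuous maps into $\creal$ are called \emph{lower semicontinuous}.
We abbreviate $\{x \mid h(x) > 1\}$ as $\{h > 1\}$.

In a $T_0$ space, $x \leq y$ means that $x$ lies in the closure of
$\{y\}$, and we write that closure as $\dc y$.  Open sets are
upwards-closed and continuous maps are monotonic.  Compactness includes
no separation axiom.  If $K$ is compact, so is its upward closure
$\upc K$.  A closed set is \emph{irreducible} if it is non-empty and
meets $U \cap V$ whenever it meets the open sets $U$ and $V$.  The
space is \emph{sober} if each irreducible closed set has the form
$\dc x$.  A \emph{limit} of an ultrafilter is a point whose open
neighborhoods all belong to it.  An ultrafilter that contains a compact
set has a limit in that set, and a map is continuous if and only if it
preserves limits of ultrafilters.

A \emph{cone} $\C$ is a commutative monoid with a multiplication by
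scalars from $\R_+$, subject to $0x = 0$, $a0 = 0$, $1x = x$,
$(ab)x = a(bx)$, $a(x+y) = ax+ay$ and $(a+b)x = ax+bx$.  It is
\emph{topological} if it carries a $T_0$ topology for which both
operations are jointly continuous.  In that case $0$ is its least
element, since $0 = 0x \leq 1x$, and $\C \times \C$ is a topological
cone too.  A subset is \emph{convex} if it is closed under
$(x,y) \mapsto ax+(1-a)y$ for each $a \in [0,1]$.  The cone is
\emph{locally convex} if each point has a neighborhood base of convex
open sets, and \emph{locally convex-compact} if each point has a
neighborhood base of convex compact sets.  A map is \emph{linear} if it
preserves both operations.  The lower semicontinuous linear maps
$\C \to \creal$ form a cone $\C^*$.

A \emph{continuous valuation} on a space $X$ is a map $\nu$ from open
sets to $\creal$ that is monotonic, sends $\emptyset$ to $0$ and
directed unions to suprema, and satisfies
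$\nu(U)+\nu(V) = \nu(U \cup V)+\nu(U \cap V)$.  These form a cone
$\Vw X$, with the topology generated by the sets
$\{\nu \mid \nu(U) > r\}$.  This is a monad on $T_0$ spaces.  A
continuous map $f$ acts by $f[\nu](V) = \nu(f^{-1}(V))$, the unit sends
$x$ to the Dirac valuation $\delta_x$, and the multiplication is
$m(\Phi)(U) = \int_\nu \nu(U)\,d\Phi$.  Here the integral of a lower
semicontinuous map is
$\int h\,d\nu = \int_0^\infty \nu(\{h > t\})\,dt$.  Its basic
properties are the following \cite[Section~2]{GLJ19}:
\begin{itemize}
\item $\int h\,d\nu$ is linear in $h$ and in $\nu$, and preserves
  directed suprema in $h$;
\item $\nu \mapsto \int h\,d\nu$ is lower semicontinuous on $\Vw X$;
\item $\int h\,d\delta_x = h(x)$, \
  $\int h\,df[\nu] = \int h \circ f\,d\nu$, \ and \
  $\int h\,dm(\Phi) = \int_\nu \bigl(\int h\,d\nu\bigr)\,d\Phi$.
\end{itemize}

A \emph{$\Vw$-algebra} is a continuous map
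$\alpha \colon \Vw X \to X$ such that $\alpha(\delta_x) = x$ and
$\alpha(m(\Phi)) = \alpha(\alpha[\Phi])$ for all $x \in X$ and
$\Phi \in \Vw\Vw X$.  When $X$ is a cone, $\alpha$ \emph{induces} its
cone structure if $\alpha(\delta_x+\delta_y) = x+y$ and
$\alpha(a\delta_x) = ax$ for all $x$, $y$ and $a$.  A
\emph{barycenter} of $\nu \in \Vw\C$ is a point $b \in \C$ with
$\Lambda(b) = \int \Lambda\,d\nu$ for all $\Lambda \in \C^*$.

Here are the two theorems we import.  The second is needed only to
show that there is no algebra other than the one we construct.

\begin{thm}[Separation; Theorem~9.1 of \cite{Keimel08}]
  \label{thm:sep}
  In a topological cone $\C$, let $A$ be a non-empty convex set and $U$
  be a convex open set disjoint from $A$.  Then some
  $\Lambda \in \C^*$ satisfies $\Lambda \leq 1$ on $A$ and
  $\Lambda > 1$ on $U$.
\end{thm}

\begin{thm}[Schr\"oder-Simpson; see \cite{GL15,Keimel15}]
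  \label{thm:SS}
  For every space $X$, each lower semicontinuous linear map
  $\Vw X \to \creal$ has the form $\nu \mapsto \int h\,d\nu$ for some
  lower semicontinuous map $h \colon X \to \creal$.
\end{thm}

\section{A direct proof of the barycenter existence theorem}
\label{sec:main}

Throughout, $\C$ is a topological cone.  For $\nu \in \Vw\C$, let
\[
  A_\nu = \Bigl\{x \in \C \Bigm| \Lambda(x) \leq \int \Lambda\,d\nu
  \text{ for every } \Lambda \in \C^*\Bigr\}.
\]
This set contains $0$, and is an intersection of closed convex sets.
The first two lemmata serve to find enough points in it.

\begin{lem}
  \label{lem:uniform}
  Let $\Lambda_0 \in \C^*$ satisfy $\int \Lambda_0\,d\nu > 1$, and let
  $\mathcal W$ be a directed family of open sets that covers
  $\{\Lambda_0 > 1\}$.  There are a $W \in \mathcal W$ and an open
  neighborhood $\mathcal U$ of $\nu$ such that
  $\int \Lambda\,d\mu > 1$ whenever $\mu \in \mathcal U$,
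  $\Lambda \in \C^*$, and $\Lambda \geq 1$ on $W$.
\end{lem}
\begin{proof}
  For $W \in \mathcal W$, consider the Minkowski functional
  $h_W(x) = \sup\{t > 0 \mid t^{-1}x \in W\}$, where
  $\sup\emptyset = 0$.  It is lower semicontinuous, because
  $\{h_W > r\} = \bigcup_{t > r}\{x \mid t^{-1}x \in W\}$.  The maps
  $h_W$ form a directed family.  Their supremum is at least
  $\Lambda_0$, since $0 < t < \Lambda_0(x)$ implies that $t^{-1}x$ lies
  in some $W$.  Hence, for some $W$, the open set
  $\mathcal U = \{\mu \mid \int h_W\,d\mu > 1\}$ contains $\nu$.  If
  $\Lambda \geq 1$ on $W$, then $t^{-1}x \in W$ implies
  $\Lambda(x) \geq t$.  So $\Lambda \geq h_W$, and the claim follows.
\end{proof}

\begin{lem}
  \label{lem:compact}
  Let $\C$ be locally convex-compact, and let $\Lambda_0 \in \C^*$
  satisfy $\int \Lambda_0\,d\nu > 1$.  There are a compact set
  $K \subseteq \{\Lambda_0 > 1\}$ and an open neighborhood $\mathcal U$
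  of $\nu$ such that $K$ meets $A_\mu$ for every $\mu \in \mathcal U$.
\end{lem}
\begin{proof}
  The set $H = \{\Lambda_0 > 1\}$ is open, convex and non-empty.  The
  interiors of its non-empty convex compact subsets cover it.  These
  subsets form a directed family: any two of them, $K_1$ and $K_2$, lie
  in the convex hull of $K_1 \cup K_2$, which is the image of the
  compact space $[0,1] \times K_1 \times K_2$ under the continuous map
  $(a,x,y) \mapsto ax+(1-a)y$.  (Here $[0,1]$ has its usual topology.)
  Lemma~\ref{lem:uniform} therefore gives a non-empty convex compact
  set $K \subseteq H$ and an open neighborhood $\mathcal U$ of $\nu$
  such that, for all $\mu \in \mathcal U$ and $\Lambda \in \C^*$,
  \begin{equation}
    \label{eq:K}
    \Lambda \geq 1 \text{ on } K
    \quad\Longrightarrow\quad \int \Lambda\,d\mu > 1.
  \end{equation}

  Suppose that $K$ misses $A_\mu$, where $\mu \in \mathcal U$.  For
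  each $x \in K$ there is then a $\Lambda \in \C^*$ with
  $\int \Lambda\,d\mu < \Lambda(x)$, and after rescaling,
  $\int \Lambda\,d\mu < 1 < \Lambda(x)$.  By compactness, there are
  $\Lambda_1, \dots, \Lambda_n \in \C^*$ such that
  $K \subseteq \bigcup_i \{\Lambda_i > 1\}$ and
  $s = \max_i \int \Lambda_i\,d\mu < 1$.  The set
  \[
    D = \{y \in \R^n \mid \text{for some } x \in K,\
    \Lambda_i(x) \leq y_i \text{ for all } i\}
  \]
  is convex and disjoint from $]-\infty,1[^n$.  Separating the two by a
  hyperplane, we obtain $c_1, \dots, c_n \geq 0$ with sum $1$ such that
  $\sum_i c_i y_i \geq 1$ on $D$.  (The $c_i$ are non-negative because
  $]-\infty,1[^n$ is unbounded below in each coordinate.  If $D$ is
  empty, take $c_i = 1/n$.)

  Choose $\epsilon > 0$ with $(1+n\epsilon)s \leq 1$, and let
  $\Lambda = \sum_i (c_i+\epsilon)\Lambda_i$, so that
  $\int \Lambda\,d\mu \leq 1$.  For $x \in K$, either some
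  $\Lambda_i(x)$ is infinite, and then so is $\Lambda(x)$, or
  $(\Lambda_1(x), \dots, \Lambda_n(x))$ is in $D$.  In both cases
  $\Lambda(x) \geq 1$.  This contradicts (\ref{eq:K}).
\end{proof}

The last lemma is what allows us to invoke sobriety.  We write
$\sigma_A(\Lambda)$ for $\sup_{x \in A} \Lambda(x)$.

\begin{lem}
  \label{lem:irred}
  Let $\C$ be locally convex, and let $A \subseteq \C$ be non-empty,
  closed and convex.  If $\sigma_A$ is additive on $\C^*$, then $A$ is
  irreducible.
\end{lem}
\begin{proof}
  Otherwise, there are points $u, v \in A$ with open neighborhoods $U$,
  $V$ such that $A \cap U \cap V = \emptyset$, and we may take $U$ and
  $V$ convex.  In $\C \times \C$, the convex set
  $\{(x,x) \mid x \in A\}$ misses the convex open set $U \times V$.
  Let $\Theta$ separate them, as in Theorem~\ref{thm:sep}.  We have
  $\Theta(x,y) = \Lambda_1(x)+\Lambda_2(y)$, where
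  $\Lambda_1 = \Theta(\cdot,0)$ and $\Lambda_2 = \Theta(0,\cdot)$ are
  in $\C^*$.  Then
  \[
    1 < \Lambda_1(u)+\Lambda_2(v)
    \leq \sigma_A(\Lambda_1)+\sigma_A(\Lambda_2)
    = \sigma_A(\Lambda_1+\Lambda_2) \leq 1,
  \]
  which is absurd.
\end{proof}

\begin{thm}[Goubault-Larrecq and Jia \cite{GLJ24}]
  \label{thm:main}
  Let $\C$ be a locally convex, locally convex-compact, sober
  topological cone.  Then each $\nu \in \Vw\C$ has exactly one
  barycenter $\beta(\nu)$.  The map $\beta \colon \Vw\C \to \C$ is
  continuous, and is the unique $\Vw$-algebra that induces the cone
  structure of $\C$.
\end{thm}
\begin{proof}
  \emph{Existence.}  We claim that
  \begin{equation}
    \label{eq:support}
    \sigma_{A_\nu}(\Lambda) = \int \Lambda\,d\nu
    \quad\text{for every } \Lambda \in \C^*.
  \end{equation}
  The inequality $\leq$ holds by definition of $A_\nu$.  Conversely, if
  $0 < r < \int \Lambda\,d\nu$, then Lemma~\ref{lem:compact}, with
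  $\Lambda_0 = r^{-1}\Lambda$ and $\mu = \nu$, gives an $x \in A_\nu$
  such that $\Lambda(x) > r$.

  By (\ref{eq:support}), $\sigma_{A_\nu}$ is additive, so $A_\nu$ is
  irreducible by Lemma~\ref{lem:irred}.  Since $\C$ is sober,
  $A_\nu = \dc b$ for some $b$.  Every $\Lambda \in \C^*$ is monotonic,
  so $\Lambda(b) = \sigma_{A_\nu}(\Lambda) = \int \Lambda\,d\nu$.  We
  let $\beta(\nu) = b$.

  \smallskip
  \emph{Uniqueness.}  Of two distinct points, one has a convex open
  neighborhood that omits the other.  By Theorem~\ref{thm:sep}, some
  $\Lambda \in \C^*$ takes different values on them, so they are not
  both barycenters of $\nu$.

  \smallskip
  \emph{Continuity.}  Let $\mathcal F$ be the image under $\beta$ of an
  ultrafilter that converges to $\nu$, and let $L$ be the set of limits
  of $\mathcal F$.  We must show that $\beta(\nu) \in L$.  The set $L$
  contains the least element $0$.  It is also convex.  Indeed, let
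  $x, y \in L$, $a \in [0,1]$, and let $W$ be an open neighborhood of
  $ax+(1-a)y$.  There are open neighborhoods $V$ of $x$ and $V'$ of $y$
  with $aV+(1-a)V' \subseteq W$.  Since $z = az+(1-a)z$ for all $z$, we
  have $V \cap V' \subseteq W$, whence $W \in \mathcal F$.

  Suppose that $\beta(\nu) \notin L$.  Some convex open neighborhood of
  $\beta(\nu)$ is then not in $\mathcal F$, hence misses $L$.
  Theorem~\ref{thm:sep} gives a $\Lambda_0 \in \C^*$ with
  $\Lambda_0 \leq 1$ on $L$ and
  $\int \Lambda_0\,d\nu = \Lambda_0(\beta(\nu)) > 1$.  Take $K$ and
  $\mathcal U$ from Lemma~\ref{lem:compact}.  For each
  $\mu \in \mathcal U$, $K$ meets $A_\mu = \dc\beta(\mu)$, that is,
  $\beta(\mu) \in \upc K$.  So the compact set $\upc K$ belongs to
  $\mathcal F$, and must contain a point of $L$.  This is impossible,
  since $\Lambda_0 > 1$ on $\upc K$.

  \smallskip
  \emph{The algebra structure.}  This step is standard
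  \cite[Section~4]{GLJ19}, and we include it for completeness.  The
  points $x$, $x+y$ and $ax$ are barycenters of $\delta_x$,
  $\delta_x+\delta_y$ and $a\delta_x$ respectively.  For
  $\Phi \in \Vw\Vw\C$ and $\Lambda \in \C^*$,
  \[
    \int \Lambda\,dm(\Phi)
    = \int_\nu \Bigl(\int \Lambda\,d\nu\Bigr)\,d\Phi
    = \int \Lambda \circ \beta\,d\Phi
    = \int \Lambda\,d\beta[\Phi],
  \]
  so $m(\Phi)$ and $\beta[\Phi]$ have the same barycenter.  Thus
  $\beta$ is a $\Vw$-algebra that induces the cone structure.

  Let $\alpha$ be any such algebra.  The law
  $\alpha(m(\Phi)) = \alpha(\alpha[\Phi])$, applied to
  $\Phi = \delta_\mu+\delta_\nu$ and to $\Phi = a\delta_\nu$, says that
  $\alpha$ is linear.  For $\Lambda \in \C^*$, Theorem~\ref{thm:SS}
  then gives an $h$ such that $\Lambda(\alpha(\nu)) = \int h\,d\nu$ for
  all $\nu$, and taking $\nu = \delta_x$ shows that $h = \Lambda$.
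  Hence $\alpha(\nu)$ is a barycenter of $\nu$, and $\alpha = \beta$.
\end{proof}

\begin{exa}
  Let $\C$ be a complete lattice that is locally compact and sober in
  its Scott topology, with $x+y = x \vee y$ and $ax = x$ for $a > 0$.
  Theorem~\ref{thm:main} applies to this cone \cite[Section~3]{GLJ24}.
  The elements of $\C^*$ are the maps that are $0$ on some set $\dc z$
  and $\infty$ elsewhere.  The integral of such a map is $0$ if $z$ is
  an upper bound of the support of $\nu$ (the smallest closed set with
  $\nu$-null complement), and is $\infty$ otherwise.  So $A_\nu$
  consists of the points below all those upper bounds, and we recover
  the known formula $\beta(\nu) = \sup(\operatorname{supp}\nu)$
  \cite[Example~4.4]{GLJ19}.
\end{exa}

\section{What remains without local convex-compactness?}

The proof of Theorem~\ref{thm:main} is complete, and this section only
records some by-products.  Barycenters may fail to exist in a locally
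convex, sober topological cone \cite[Section~4]{GLJ24}.  Our argument
identifies the obstruction.

\begin{prop}
  \label{prop:criterion}
  A continuous valuation $\nu$ on a locally convex, sober topological
  cone has a barycenter if and only if it satisfies
  \textup{(\ref{eq:support})}.
\end{prop}
\begin{proof}
  A barycenter of $\nu$ lies in $A_\nu$, and witnesses
  (\ref{eq:support}).  Conversely, the existence proof above used local
  convex-compactness only to establish (\ref{eq:support}).
\end{proof}

The same reasoning applies to functionals other than integrals.  Give
$\C^*$ the coarsest topology that makes all evaluations
$\Lambda \mapsto \Lambda(x)$ lower semicontinuous.  Keimel showed that
each lower semicontinuous linear map $\varphi \colon \C^* \to \creal$
equals $\sigma_A$, where
$A = \{x \mid \Lambda(x) \leq \varphi(\Lambda) \text{ for all }
\Lambda \in \C^*\}$ \cite[Section~4]{Keimel15}.  He asked for which
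cones every such $\varphi$ is the evaluation at a unique point
\cite[Section~5]{Keimel15}.  By Lemma~\ref{lem:irred}, all locally
convex, sober topological cones are among them.

Continuity, unlike existence, needs no compactness assumption.

\begin{prop}
  \label{prop:auto}
  Let $\C$ be a locally convex topological cone on which every
  continuous valuation $\nu$ has a barycenter $\beta(\nu)$.  Then
  $\beta$ is continuous, and is the unique $\Vw$-algebra that induces
  the cone structure of $\C$.
\end{prop}
\begin{proof}
  Only continuity needs a new argument.  If it fails, there are a
  convex open set $U$, a valuation $\nu$ with $\beta(\nu) \in U$, and
  an ultrafilter $\mathcal G$ that converges to $\nu$ and contains
  $N = \{\mu \mid \beta(\mu) \notin U\}$.  For each $\mu \in N$, we
  separate $\{\beta(\mu)\}$ from $U$, obtaining $\Lambda_\mu \in \C^*$
  with $\int \Lambda_\mu\,d\mu \leq 1$ and $\Lambda_\mu > 1$ on $U$.

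  For $W$ open, let
  $N_W = \{\mu \in N \mid \Lambda_\mu > 1 \text{ on } W\}$, and let
  $\mathcal W$ consist of the open sets $W$ with $N_W \in \mathcal G$.
  This family contains $U$, and it is directed because
  $N_{W \cup W'} = N_W \cap N_{W'}$.  The complement $L$ of
  $\bigcup\mathcal W$ contains $0$ and misses $U$.  It is also convex.
  Indeed, if $ax+(1-a)y \in W \in \mathcal W$, choose open
  neighborhoods $V$ of $x$ and $V'$ of $y$ with
  $aV+(1-a)V' \subseteq W$.  Since each $\Lambda_\mu$ is linear,
  $N_W \subseteq N_V \cup N_{V'}$.  So $V$ or $V'$ is in $\mathcal W$,
  and $x$ or $y$ is outside $L$.

  Let $\Lambda_0$ separate $L$ from $U$.  Then
  $\int \Lambda_0\,d\nu > 1$ and $\mathcal W$ covers
  $\{\Lambda_0 > 1\}$.  Take $W$ and $\mathcal U$ from
  Lemma~\ref{lem:uniform}.  The set $\mathcal U \cap N_W$ is in
  $\mathcal G$, so it contains some $\mu$.  For that $\mu$ we get
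  $\int \Lambda_\mu\,d\mu > 1$, contrary to the choice of
  $\Lambda_\mu$.
\end{proof}

\section{Conclusion}

Each assumption of Theorem~\ref{thm:main} plays one part in the
construction of the barycenter.  Local convex-compactness makes $A_\nu$
large enough, local convexity then makes it irreducible, and sobriety
makes it the closure of a point.  We leave two questions open.
\begin{itemize}
\item Which locally convex, sober topological cones satisfy
  (\ref{eq:support}) for every $\nu$?  By
  Propositions~\ref{prop:criterion} and~\ref{prop:auto}, an intrinsic
  answer would settle the locally convex case of the request for weaker
  assumptions made in \cite[Section~5]{GLJ24}.
\item Can the extension to barycentric algebras in \cite{GL25} be
  proved in the same way?
\end{itemize}

\end{document}
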